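\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\PA}{\CP\bbA}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\olra}{\mathrel{\ooalign{$\longrightarrow$\cr\hfil$\circ$\hfil}}}
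\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}

\begin{document}

\title[Isbell adjunctions and accessibility]{Distributors between small
categories: Isbell adjunctions and accessibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nucleus of a distributor is the category of fixed points of its Isbell
adjunction. Over a quantaloid, the nuclei are the complete categories. It is
proved that over sets, given a proper class of almost strongly compact
cardinals, the nuclei are exactly the accessible categories whose opposites are
accessible. Consequently, the fixed points of every dual adjunction between
accessible categories form an accessible category. For distributors with finite
or compact Hausdorff values, and so for the reflexive completion of every small
category with finite hom-sets, accessibility is proved without large cardinals.
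In general they are needed: accessibility of all nuclei implies that there is a
proper class of measurable cardinals and that the axiom of determinacy holds in
$L(\mathbb{R})$.
\end{abstract}

\maketitle

\section{Introduction}

A distributor $\phi:\bbA\olra\bbB$ between small categories is a functor
$\bbA^{\op}\times\bbB\lra\Set$. Mapping into $\phi$ in either variable gives
the Isbell adjunction
\begin{equation}\label{isbell}
\phi_{\uparrow}\dashv\phi^{\downarrow}:
\Set^{\bbA^{\op}}\rightharpoonup(\Set^{\bbB})^{\op}.
\end{equation}
Its fixed points form a category $\CM(\phi)$, which we call the \emph{nucleus}
of $\phi$. When $\phi$ is the hom-functor of $\bbA$, the nucleus $\CM(\bbA)$ is
Isbell's reflexive completion \cite{Isb,AL}, the categorical form of the
MacNeille completion.

For categories enriched over a small quantaloid $\CQ$, Shen and Zhang \cite{SZ}
showed that $\CM(\phi)$ is always complete and that every skeletal complete
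$\CQ$-category arises in this way. They also characterized $\CM(\phi)$ by
density conditions, and they asked whether there are similar results for
distributors between small categories. The purpose of this paper is to
determine which ordinary categories are nuclei.

What has been known about this problem is mostly negative. Lambek \cite{Lam}
asked for a MacNeille completion of categories, and Isbell \cite{Isb68} showed
that the group of order four has none in Lambek's sense. Avery and Leinster
\cite{AL} proved that, apart from absolute ones and the initial and terminal
objects, no limits or colimits exist in all reflexive completions. Nor are
nuclei small: Isbell found a monoid with seven elements whose reflexive
completion is a large category \cite{Isb,AL}. Pavlovic and Hughes \cite{PH}
respond to these difficulties by changing the notions of limit and completion.

We keep the fixed points and show that the role of completeness is taken by
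accessibility on both sides. If there is a proper class of almost strongly
compact cardinals, then for every category $\CC$ (Theorem \ref{main}),
\begin{equation}\label{slogan}
\CC\simeq\CM(\phi)\ \text{for some}\ \phi
\quad\Longleftrightarrow\quad
\CC\ \text{and}\ \CC^{\op}\ \text{are accessible}.
\end{equation}
Thus a nucleus, however large, is the free completion of a small category under
$\lam$-filtered colimits, for some $\lam$. The same then holds for the fixed
points of any dual adjunction between accessible categories, for instance the
reflexive modules over any ring. For covariant adjunctions, such as Kan
adjunctions, the analogous fact follows from the limit theorem of Makkai and
Par\'e \cite{MP}. That theorem does not apply to (\ref{isbell}), since double
dualization is rarely an accessible functor.

The right-to-left half of (\ref{slogan}) is a theorem of ZFC (Theorem
\ref{representation}). The other half comes from a ZFC theorem on
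pure-injective distributors (Theorem \ref{accessible}), and large cardinals
serve only to make every distributor pure-injective. In particular, the
reflexive completion of a finite category is $\aleph_1$-accessible in ZFC, and
it is built from its countable objects (Corollary \ref{finite}).

The proof also describes the categories on the right of (\ref{slogan}). Gabriel
and Ulmer \cite{GU} showed that the complete ones are lattices; see \cite{GPR}
for a recent strengthening. Without completeness there are large examples, such
as Hilbert spaces with contractions \cite{MP}. Given a proper class of
measurable cardinals, we show that all of them resemble Hilbert spaces: each
object is both a directed colimit and a codirected limit of retracts of bounded
size (Corollary \ref{structure}).

The dependence on set theory is real. If the measurable cardinals are bounded,
then \emph{every} accessible category and its opposite are nuclei (Theorem
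\ref{bounded}). Accessibility of one particular reflexive completion already
implies determinacy in $L(\mathbb{R})$ (Theorem \ref{square}). Finally,
Vop\v{e}nka's principle turns (\ref{slogan}) into a characterization by
density, as in the quantaloid case (Theorem \ref{vopenka}).

Several of the ideas used here come from other fields. Lemma \ref{ladder} is a
form of Grothendieck's double limit argument \cite{Gro}, and Lemma
\ref{definable} adapts Shelah's definability of types in stable theories
\cite{She}; the connection between these two was explained by Ben Yaacov
\cite{Ben}. Theorem \ref{retracts} is modelled on Lindenstrauss's projections
in reflexive Banach spaces \cite{Lin} and on projectional skeletons \cite{Kub}.
Compact cardinals have been used to prove accessibility in \cite{MP,BR} and
pure-injectivity in \cite{CS}.

\section{Distributors and accessible categories}

This section fixes notation and lists the standard facts that will be needed.
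As in \cite{AR}, we allow classes and global choice; this is conservative over
ZFC. Categories are locally small and filters are proper.

Write $\PA=\Set^{\bbA^{\op}}$. Let $\phi:\bbA\olra\bbB$ be a distributor between
small categories. For $X\in\PA$ and $Y\in\Set^{\bbB}$ we abbreviate
$\phi_{\uparrow}X$ and $\phi^{\downarrow}Y$ to $X^\vee$ and $Y^\vee$, so that
$$X^\vee(b)=\Nat(X,\phi(-,b)),\qquad Y^\vee(a)=\Nat(Y,\phi(a,-)).$$
A presheaf $X$ is \emph{reflexive} if the unit $\eta_X:X\lra X^{\vee\vee}$ is
invertible, and $\CM(\phi)$ is the full subcategory of $\PA$ on the reflexive
presheaves. It is closed under retracts. Any category equivalent to some
$\CM(\phi)$ is called a nucleus. The functor $\phi$ is also a distributor
$\phi^{\op}:\bbB^{\op}\olra\bbA^{\op}$, and $X\mapsto X^\vee$ gives
\begin{equation}\label{dual}
\CM(\phi)^{\op}\simeq\CM(\phi^{\op}).
\end{equation}

An \emph{element of $X$ of sort $a$} is an element of $X(a)$. We regard $X$ as
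the disjoint union of the sets $X(a)$ and write $|X|$ for its cardinality. By
$|\phi|$ we mean the total number of elements of $\phi$ and morphisms of $\bbA$
and $\bbB$.

A small full subcategory $\bbA$ of $\CC$ is \emph{dense} if the nerve
$\CC\lra\PA$, $X\mapsto\CC(-,X)$, is fully faithful. \emph{Codense} is the dual
notion.

\begin{lem}\label{nerve}
Let $\bbA$ be dense and $\bbB$ codense in $\CC$, and let $\phi(a,b)=\CC(a,b)$.
Then the nerve embeds $\CC$ fully in $\CM(\phi)$.
\end{lem}

\begin{proof}
Density gives $\CC(-,X)^\vee\cong\CC(X,-)$, and codensity gives
$\CC(X,-)^\vee\cong\CC(-,X)$. Both isomorphisms are induced by composition, so
the unit is invertible.
\end{proof}

Let $\lam$ be a regular cardinal. A category is \emph{$\lam$-accessible} if it
has $\lam$-directed colimits and a set of $\lam$-presentable objects of which
every object is a $\lam$-directed colimit. We use the following facts from
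\cite[Chapter 2]{AR} and \cite{MP}.
\begin{itemize}
\item[(A1)] If $\CC$ is $\lam$-accessible and $\bbA$ is a skeleton of its
$\lam$-presentable objects, then $\bbA$ is dense. The nerve identifies $\CC$
with the \emph{$\lam$-flat} presheaves on $\bbA$, that is, those $X$ such that
every morphism from a $\lam$-presentable presheaf to $X$ factors through a
representable one.
\item[(A2)] Every object of an accessible category is $\lam$-presentable for
all sufficiently large regular $\lam$.
\end{itemize}

A \emph{dual adjunction} between $\CC$ and $\CD$ consists of contravariant
functors $F$ from $\CC$ to $\CD$ and $G$ from $\CD$ to $\CC$, with a natural
bijection $\CC(X,GY)\cong\CD(Y,FX)$. Its \emph{fixed category} is the full
subcategory of $\CC$ on the objects $X$ for which $X\lra GFX$ is invertible.

Two set-theoretic hypotheses will occur.
\begin{itemize}
\item[(M)] There is an infinite cardinal $\mu$ such that every $\mu^+$-complete
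ultrafilter is principal.
\item[(SC)] For every cardinal $\delta$ there is a regular cardinal $\ka$ such
that every $\ka$-complete filter is contained in a $\delta$-complete
ultrafilter.
\end{itemize}
Hypothesis (M) says that the measurable cardinals do not form a proper class.
Hypothesis (SC) says that the almost strongly compact cardinals do \cite{BU}. It
clearly holds if there is a proper class of strongly compact cardinals.

The \emph{tail filter} of a directed poset $J$ is generated by the sets
$\{j\mid j\geq i\}$. It is $\ka$-complete when $J$ is $\ka$-directed.

\begin{defn}
Let $\CF$ be a filter on a set $J$. A \emph{mean} for $\phi$ along $\CF$ is a
natural transformation $\ell:\phi^J\lra\phi$ such that
\begin{itemize}
\item[(1)] $\ell(p_j)_j=\ell(q_j)_j$ whenever $\{j\mid p_j=q_j\}\in\CF$;
\item[(2)] $\ell$ sends the constant family with value $p$ to $p$.
\end{itemize}
We call $\phi$ \emph{$\ka$-pure-injective} if it has a mean along every
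$\ka$-complete filter.
\end{defn}

The name is borrowed from module theory. By (1), a mean can be applied to a
family that is defined only on a member of $\CF$. A $\ka$-pure-injective
distributor is $\ka'$-pure-injective for all $\ka'\geq\ka$.

\begin{exmp}\label{means}
(1) Suppose that the sets $\phi(a,b)$ carry compact Hausdorff topologies for
which the morphisms of $\bbA$ and $\bbB$ act continuously; for instance, they
may be finite. The limit along any ultrafilter containing $\CF$ is a mean. So
$\phi$ is $\ka$-pure-injective for every $\ka$.

(2) Suppose that $\CF$ is contained in a $\delta$-complete ultrafilter, where
$\delta>|\phi|$. Every family in $\phi(a,b)$ is constant on a member of this
ultrafilter, and taking that constant value is a mean. So under (SC) every
$\phi$ is $\ka$-pure-injective for some regular $\ka>|\phi|$.

(3) By (2), if $\ka>|\phi|$ is measurable, then $\phi$ has a mean along the tail
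filter of $\ka$.
\end{exmp}

\section{Representation of accessible categories}

No large cardinals are used in this section. The point is that flatness can be
imposed on the fixed points by enlarging the distributor.

\begin{prop}\label{cut}
Let $\phi:\bbA\olra\bbB$ be a distributor and $\lam$ a regular cardinal. The
full subcategory of $\CM(\phi)$ on the $\lam$-flat presheaves is a nucleus.
\end{prop}

\begin{proof}
{\bf Step 1.} We enlarge $\bbA$. Let $\bbA'$ be a small full subcategory of
$\PA$ that consists of $\lam$-presentable presheaves, contains a copy of each
of them, and contains $\bbA$ via the Yoneda embedding. The nerve
$N:\PA\lra\CP\bbA'$ is fully faithful and right adjoint to restriction. Define
$\phi':\bbA'\olra\bbB$ by $\phi'(-,b)=N\phi(-,b)$. Then
$$\phi'_{\uparrow}Z\cong\phi_{\uparrow}(Z|_{\bbA}),\qquad
\phi'^{\downarrow}Y\cong N\phi^{\downarrow}Y,$$
so the Isbell adjunction of $\phi'$ is the composite of these two adjunctions.
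Hence $N$ restricts to an equivalence $\CM(\phi)\simeq\CM(\phi')$. Moreover,
$X$ is $\lam$-flat if and only if $NX$ is generated by its elements with sort
in $\bbA$.

{\bf Step 2.} Let $\Theta$ be the subpresheaf of the subobject classifier of
$\CP\bbA'$ whose elements at $P$ are the sieves that contain all morphisms
$a\lra P$ with $a\in\bbA$. Morphisms $Z\lra\Theta$ classify the subpresheaves of
$Z$ that contain all elements with sort in $\bbA$. So $Z$ is generated by those
elements if and only if the set
$$H_Z=\Nat(Z,\Theta\times\Theta)\setminus\{(\top,\top)\}$$
is empty, where $\top$ sends everything to the maximal sieve.

{\bf Step 3.} We enlarge $\bbB$. Let $\bbB'$ be the disjoint union of $\bbB$
and an arrow $b_0\lra b_1$. Extend $\phi'$ to $\psi:\bbA'\olra\bbB'$ by letting
$\psi(-,b_0)\lra\psi(-,b_1)$ be $(\top,\top):1\lra\Theta\times\Theta$. The
functor $\psi_{\uparrow}Z$ sends the new arrow to the inclusion of the point
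$(\top,\top)$ in $\Nat(Z,\Theta\times\Theta)$. Therefore
$$\psi^{\downarrow}\psi_{\uparrow}Z\cong
\phi'^{\downarrow}\phi'_{\uparrow}Z\times(\Theta\times\Theta)^{H_Z},$$
and the unit sends $z$ to $(\eta_Zz,(hz)_{h\in H_Z})$.

If $H_Z$ is empty, then $Z$ is reflexive for $\psi$ exactly when it is reflexive
for $\phi'$. If $H_Z$ is not empty, choose $\chi:Z\lra\Theta$ and $z\in Z$ with
$\chi z\neq\top$. Then $h=(\chi,\chi)$ belongs to $H_Z$ and takes its values in
the diagonal. Take the image of $z$ under the unit and change its
$h$-coordinate to $(\chi z,\top)$. The resulting element is not in the image of
the unit, so $Z\notin\CM(\psi)$.

Thus $\CM(\psi)=\{Z\in\CM(\phi')\mid H_Z=\emptyset\}$, and Steps 1 and 2
identify this with the required category.
\end{proof}

\begin{thm}\label{representation}
\begin{itemize}
\item[\rm(1)] Every accessible category with a small codense subcategory is a
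nucleus. In particular, $\CC$ is a nucleus if $\CC$ and $\CC^{\op}$ are
accessible.
\item[\rm(2)] The nuclei are, up to equivalence, the fixed categories of dual
adjunctions between accessible categories.
\end{itemize}
\end{thm}

\begin{proof}
Let $\CC$ be $\lam$-accessible, let $\bbA$ be as in (A1), and write $N$ for
nerves.

(1) Let $\bbB$ be codense in $\CC$ and $\phi(a,b)=\CC(a,b)$. By Lemma
\ref{nerve} and (A1), $\CC$ is equivalent to the category of $\lam$-flat
presheaves in $\CM(\phi)$, so Proposition \ref{cut} applies. If $\CC^{\op}$ is
accessible, then (A1) provides such a $\bbB$.

(2) The adjunction (\ref{isbell}) is a dual adjunction between the accessible
categories $\PA$ and $\Set^{\bbB}$. Conversely, let $F,G$ be a dual adjunction
between $\CC$ and an accessible category $\CD$. Take $\bbB^{\op}$ small and
dense in $\CD$, and put $\phi(a,b)=\CC(a,Gb)\cong\CD(b,Fa)$. By density,
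$$(NX)^\vee(b)\cong\CC(X,Gb)\cong\CD(b,FX),\qquad
(NY)^\vee(a)\cong\CD(Y,Fa)\cong\CC(a,GY).$$
These isomorphisms identify $\eta_{NX}$ with the nerve of $X\lra GFX$. So the
fixed category is equivalent to the category of $\lam$-flat presheaves in
$\CM(\phi)$, and Proposition \ref{cut} applies again.
\end{proof}

\section{Retracts of reflexive presheaves}\label{sec:retracts}

Throughout this section, $\ka>|\phi|$ is an infinite regular cardinal, and
$\phi$ has a fixed mean $\ell$ along the tail filter of $\ka$. A set is
\emph{$\ka$-small} if it has fewer than $\ka$ elements. We also fix an infinite
cardinal $\nu$ such that
\begin{equation}\label{nu}
\nu^{<\ka}=\nu\qquad\text{and}\qquad
2^{2^{\tau}}\leq\nu\ \text{ for all }\tau<\ka.
\end{equation}
Then $\nu\geq\ka$. One may take $\nu=2^{2^{\mu}}$ for any $\mu\geq\ka$, and one
may take $\nu=\ka$ if $\ka$ is $\aleph_0$ or inaccessible.

A \emph{pairing} $(X,Y)$ consists of $X\in\PA$, $Y\in\Set^{\bbB}$ and maps
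$\pr{-}{-}:X(a)\times Y(b)\lra\phi(a,b)$, natural in $a$ and $b$. Each of the
following notions has a dual, obtained by exchanging $X$ and $Y$.
\begin{itemize}
\item Elements $x,x'\in X$ \emph{agree on} $T\subseteq Y$ if they have the same
sort and $\pr{x}{y}=\pr{x'}{y}$ for all $y\in T$.
\item A set $S\subseteq X$ \emph{supports} $x\in X$ \emph{over}
$Y_0\subseteq Y$ if any two elements of $Y_0$ that agree on $S$ also agree on
$x$. We omit ``over $Y_0$'' when $Y_0=Y$.
\item Given a mean $m$ for $\phi$, an element $u\in X(a)$ is an
\emph{$m$-mean} of a family $(x_j)$ in $X(a)$ if
$\pr{u}{y}=m(\pr{x_j}{y})_j$ for all $y\in Y$.
\end{itemize}

\begin{defn}
A pairing $(X,Y)$ is \emph{stable} if the following conditions and their duals
hold:
\begin{itemize}
\item[(S1)] elements of $X$ that agree on $Y$ are equal;
\item[(S2)] every sequence $(x_\al)_{\al<\ka}$ in a set $X(a)$ has an
$\ell$-mean.
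\end{itemize}
\end{defn}

Consider the evaluation pairing $(X,X^\vee)$. Every family $(y_j)$ in
$X^\vee(b)$ has an $m$-mean, namely $x\mapsto m(\pr{x}{y_j})_j$, which is
natural because $m$ is. If $X$ is reflexive, then the same holds for families
in $X(a)$, and $(X,X^\vee)$ is stable.

\begin{lem}\label{ladder}
In a stable pairing there do not exist $x_\al\in X(a)$,
$y_\al,y'_\al\in Y(b_\al)$ and $p_\al\neq p'_\al$ in $\phi(a,b_\al)$, for
$\al<\ka$, such that
\begin{itemize}
\item[\rm(1)] $\pr{x_\be}{y_\al}=\pr{x_\be}{y'_\al}$ whenever $\be<\al$;
\item[\rm(2)] $\pr{x_\be}{y_\al}=p_\al$ and $\pr{x_\be}{y'_\al}=p'_\al$ whenever
$\be>\al$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose they exist. Since $\ka$ is regular and $|\phi|<\ka$, we may pass to a
subsequence of length $\ka$ on which $(b_\al,p_\al,p'_\al)$ has a constant value
$(b,p,p')$. Let $u,v,v'$ be $\ell$-means of $(x_\al),(y_\al),(y'_\al)$.

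By (1), $\pr{x_\be}{v}=\pr{x_\be}{v'}$ for every $\be$, and therefore
$\pr{u}{v}=\pr{u}{v'}$. By (2), $\pr{u}{y_\al}=p$ and $\pr{u}{y'_\al}=p'$ for
every $\al$, and therefore $\pr{u}{v}=p$ and $\pr{u}{v'}=p'$. This contradicts
$p\neq p'$.
\end{proof}

\begin{defn}
A \emph{closed subpair} of $(X,Y)$ consists of subsets $X_0\subseteq X$ and
$Y_0\subseteq Y$ of cardinality at most $\nu$ for which the following conditions
and their duals hold:
\begin{itemize}
\item[(C1)] for all $x\in X$ and all $\ka$-small $T\subseteq Y_0$, some element
of $X_0$ agrees with $x$ on $T$;
\item[(C2)] every element of $X$ that is supported by a $\ka$-small subset of
$X_0$ belongs to $X_0$.
\end{itemize}
\end{defn}

If $x\in X(a)$ and $f:a'\lra a$, then $\{x\}$ supports $X(f)x$. So $X_0$ is a
subfunctor of $X$ by (C2), and dually $Y_0$ is a subfunctor of $Y$.

\begin{lem}\label{closed}
In a stable pairing, any collection of at most $\nu$ elements of $X$ and $Y$ is
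contained in a closed subpair.
\end{lem}

\begin{proof}
Let $S\subseteq X$ be $\ka$-small. Agreement on $S$ divides $Y$ into at most
$\rho=|\phi|^{|S|+1}$ classes. By (S1), an element supported by $S$ is
determined by its sort and its values on these classes, so there are at most
$|\phi|^{\rho+1}$ such elements. These bounds are finite if $\ka=\aleph_0$.
Otherwise they are at most $2^{2^\tau}$, where
$\tau=|\phi|+|S|+\aleph_0<\ka$. In both cases they are at most $\nu$, and the
same estimates hold for $\ka$-small subsets of $Y$.

A set of cardinality at most $\nu$ has at most $\nu$ subsets that are
$\ka$-small. For each such subset on either side, add all elements that it
supports and one representative of each of its agreement classes. This keeps
the cardinality at most $\nu$. Repeat this $\ka$ times, taking unions at limit
stages. As $\ka$ is regular, every $\ka$-small subset of the final union occurs
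at some stage, so the union is a closed subpair.
\end{proof}

\begin{lem}\label{definable}
Let $(X_0,Y_0)$ be a closed subpair of a stable pairing. Every $x\in X$ is
supported over $Y_0$ by a $\ka$-small subset of $X_0$. The dual statement holds
as well.
\end{lem}

\begin{proof}
Suppose that this fails for $x$. Recursively for $\al<\ka$, choose
$y_\al,y'_\al\in Y_0$ that agree on $\{x_\be\mid\be<\al\}$ but not on $x$. By
(C1), choose also $x_\al\in X_0$ that agrees with $x$ on
$\{y_\be,y'_\be\mid\be<\al\}$. With $p_\al=\pr{x}{y_\al}$ and
$p'_\al=\pr{x}{y'_\al}$, this contradicts Lemma \ref{ladder}.
\end{proof}

\begin{prop}\label{projection}
Let $Y=X^\vee$, suppose that $(X,Y)$ is stable, and let $(X_0,Y_0)$ be a closed
subpair.
\begin{itemize}
\item[\rm(1)] Every $y\in Y$ agrees on $X_0$ with exactly one element
$Qy\in Y_0$.
\item[\rm(2)] Suppose that every $x\in X$ agrees on $Y_0$ with some element
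$Px\in X_0$. Then $P:X\lra X_0$ is a retraction in $\PA$, and restriction
$Y_0\lra X_0^\vee$ is an isomorphism with inverse $t\mapsto t\circ P$.
\item[\rm(3)] The hypothesis of {\rm(2)} holds if $X$ is reflexive.
\end{itemize}
\end{prop}

\begin{proof}
(1) By (C1), two elements of $Y_0$ that agree on $X_0$ agree on $X$, so they are
equal. This proves uniqueness.

For existence, use Lemma \ref{definable} to find a $\ka$-small
$T\subseteq Y_0$ that supports $y$ over $X_0$. Given $x\in X$, choose
$x_0\in X_0$ that agrees with $x$ on $T$, and put $t(x)=\pr{x_0}{y}$. By the
choice of $T$, this does not depend on $x_0$. It is natural in $x$, because
$X(f)x_0$ lies in $X_0$ and agrees with $X(f)x$ on $T$. So $t\in X^\vee=Y$.
Since $T$ supports $t$, we have $t\in Y_0$ by the dual of (C2). For $x\in X_0$
we may choose $x_0=x$, so $t$ agrees with $y$ on $X_0$.

(2) The element $Px$ is unique, by the dual of the uniqueness argument in (1).
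Hence $P$ is natural and fixes $X_0$. Every $y\in Y_0$ satisfies $y=y\circ P$,
so restriction is injective on $Y_0$. Every $t\in X_0^\vee$ is the restriction
of $Q(t\circ P)\in Y_0$, so restriction is surjective, with the stated inverse.

(3) If $X$ is reflexive, then $X\cong Y^\vee$ and the dual of (1) applies.
\end{proof}

\begin{thm}\label{retracts}
Let $X$ be reflexive. There is a $\nu^+$-directed family of reflexive
subpresheaves $X_i\subseteq X$ with $|X_i|\leq\nu$, together with compatible
retractions $P_i:X\lra X_i$, such that in $\CM(\phi)$
\begin{itemize}
\item[\rm(1)] the inclusions exhibit $X$ as the colimit of the $X_i$;
\item[\rm(2)] the retractions exhibit $X$ as the limit of the $X_i$.
\end{itemize}
Moreover, $|X|\leq\nu$ if and only if $|X^\vee|\leq\nu$.
\end{thm}

\begin{proof}
Let $Y=X^\vee$ and let $(X_i,Y_i)$ run through the closed subpairs of $(X,Y)$.
By Lemma \ref{closed} they form a $\nu^+$-directed poset, with
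$X=\bigcup X_i$ and $Y=\bigcup Y_i$. Proposition \ref{projection} gives
retractions $P_i$, so each $X_i$ is reflexive, and (1) follows.

If $(X_i,Y_i)\subseteq(X_j,Y_j)$, then $P_jx$ agrees with $x$ on $Y_i$, so
$P_iP_j=P_i$. By Proposition \ref{projection}(2), $P_i^\vee$ is identified with
the inclusion $Y_i\subseteq Y$. These inclusions form a colimit cocone in
$\CM(\phi^{\op})$, so (2) follows from (\ref{dual}).

If $|X|\leq\nu$, then $X_i=X$ for some $i$, and so $Y_i=Y$. The converse is
dual.
\end{proof}

\begin{cor}\label{structure}
Assume that there is a proper class of measurable cardinals. Let $\CC$ be a
nucleus; for instance, let $\CC$ and $\CC^{\op}$ be accessible. Then there is a
set $\mathcal S$ of objects such that every object of $\CC$ is both the directed
colimit and the codirected limit of a family of its retracts in $\mathcal S$. In
particular, the objects that have no idempotent other than the identity form a
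set, up to isomorphism.
\end{cor}

\begin{proof}
Combine Theorem \ref{representation}, Example \ref{means}(3) and Theorem
\ref{retracts}.
\end{proof}

\section{Accessibility of nuclei}

By Theorem \ref{retracts}, every reflexive presheaf is a directed colimit of
reflexive presheaves of bounded size. We now prove the converse: every
sufficiently directed colimit of reflexive presheaves is reflexive.

\begin{thm}\label{accessible}
Let $\phi$ be $\ka$-pure-injective, where $\ka>|\phi|$ is an infinite regular
cardinal, and let $\nu$ be an infinite cardinal satisfying {\rm(\ref{nu})}. Then
$\CM(\phi)$ is closed in $\PA$ under $\nu^+$-directed colimits. Both $\CM(\phi)$
and $\CM(\phi)^{\op}$ are $\nu^+$-accessible, and in each of them the
$\nu^+$-presentable objects are the reflexive presheaves of cardinality at most
$\nu$.
\end{thm}

\begin{proof}
Fix a mean along the tail filter of $\ka$, so that Section \ref{sec:retracts}
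applies. Let $X$ be the colimit in $\PA$ of a $\nu^+$-directed diagram
$(Z_i)_{i\in I}$ of reflexive presheaves, and put $Y=X^\vee$. Steps 1--5 show
that $X$ is reflexive.

{\bf Step 1.} If $m$ is a mean for $\phi$, then every family in $X(a)$ with at
most $\nu$ distinct members has an $m$-mean.

Such a family lifts to a single $Z_i(a)$. The lifted family has an $m$-mean with
respect to $(Z_i,Z_i^\vee)$, since $Z_i$ is reflexive. Every $y\in Y$ restricts
to an element of $Z_i^\vee$, so the image of this $m$-mean in $X$ is as
required.

{\bf Step 2.} The pairing $(X,Y)$ is stable.

By Step 1 and $\ka\leq\nu$, only (S1) remains to be checked. Let $x\neq x'$ in
$X(a)$. Lift them to some $Z_{i_0}$, and for $i\geq i_0$ let $x_i\neq x_i'$ be
the images of these lifts in $Z_i$. As $Z_i$ is reflexive, there is some
$y_i\in Z_i^\vee(b_i)$ with $\pr{x_i}{y_i}\neq\pr{x'_i}{y_i}$. The triple
$$(b_i,\pr{x_i}{y_i},\pr{x_i'}{y_i})$$
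takes fewer than $\ka$ values, and $I$ is $\nu^+$-directed. So it has a constant
value $(b,p,p')$ on some cofinal set $J\subseteq I$. The poset $J$ is
$\nu^+$-directed, so there is a mean $m$ along its tail filter.

For $z\in X$, choose a lift of $z$ to some $Z_i$, let $z_j$ be its image in
$Z_j$ for $j\geq i$, and put
$$y(z)=m(\pr{z_j}{y_j})_{j\in J}.$$
Any two lifts of $z$ have the same images on a tail. Hence $y$ is well defined,
and it is natural because $m$ is. So $y\in Y(b)$, and $y(x)=p\neq p'=y(x')$.

{\bf Step 3.} For every closed subpair $(X_0,Y_0)$, each $x\in X$ agrees on
$Y_0$ with an element of $X_0$.

Let $Q$ be as in Proposition \ref{projection}(1). For each $\ka$-small
$T\subseteq Y_0$, choose $x_T\in X_0$ that agrees with $x$ on $T$. These sets
$T$ form a $\ka$-directed poset, so there is a mean along its tail filter. By
Step 1, the family $(x_T)$ has a corresponding mean $u\in X$. For $y\in Y$ and
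every $T$ containing $Qy$,
$$\pr{x_T}{y}=\pr{x_T}{Qy}=\pr{x}{Qy}.$$
Therefore $\pr{u}{y}=\pr{x}{Qy}$ for all $y\in Y$. In particular, $u$ agrees
with $x$ on $Y_0$.

It remains to see that $u\in X_0$. By Lemma \ref{definable}, some $\ka$-small
$S\subseteq X_0$ supports $x$ over $Y_0$. If $y$ and $y'$ agree on $S$, then so
do $Qy$ and $Qy'$. Hence $Qy$ and $Qy'$ agree on $x$, which means that $y$ and
$y'$ agree on $u$. So $S$ supports $u$, and $u\in X_0$ by (C2).

{\bf Step 4.} For every closed subpair $(X_0,Y_0)$ and every $\xi\in Y^\vee(a)$,
there is some $x_0\in X_0(a)$ with $\pr{x_0}{y}=\xi(y)$ for all $y\in Y_0$.

By Step 3 and Proposition \ref{projection}(2), $X_0$ is a retract of $X$, and
$Y_0\cong X_0^\vee$ by restriction. Since $X_0$ and $\bbA$ have cardinality at
most $\nu$, the presheaf $X_0$ is $\nu^+$-presentable in $\PA$. So the inclusion
$X_0\lra X$ factors through some $Z_i$. Thus $X_0$ is a retract of $Z_i$, and it
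is reflexive. The restriction of $\xi$ to $Y_0$ is an element of
$X_0^{\vee\vee}(a)$, and so it is evaluation at some $x_0\in X_0(a)$.

{\bf Step 5.} The unit $\eta_X$ is invertible.

It is injective by Step 2. Suppose that $\xi\in Y^\vee(a)$ is not in its image.
Recursively for $\al<\ka$, choose
\begin{itemize}
\item a closed subpair $(X_\al,Y_\al)$ containing $x_\be,y_\be,y'_\be$ for all
$\be<\al$, by Lemma \ref{closed};
\item $x_\al\in X_\al(a)$ with $\pr{x_\al}{y}=\xi(y)$ for all $y\in Y_\al$, by
Step 4;
\item $y_\al\in Y$ with $\pr{x_\al}{y_\al}\neq\xi(y_\al)$;
\item $y'_\al\in Y_\al$ that agrees with $y_\al$ on $X_\al$, by Proposition
\ref{projection}(1).
\end{itemize}
Then
$$\xi(y'_\al)=\pr{x_\al}{y'_\al}=\pr{x_\al}{y_\al}\neq\xi(y_\al).$$
For $\be<\al$, the elements $y_\al$ and $y'_\al$ agree on $x_\be\in X_\al$. For
$\be>\al$ they lie in $Y_\be$, so $\pr{x_\be}{y_\al}=\xi(y_\al)$ and
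$\pr{x_\be}{y'_\al}=\xi(y'_\al)$. This contradicts Lemma \ref{ladder}.

{\bf Step 6.} We have shown that $\CM(\phi)$ has $\nu^+$-directed colimits,
computed as in $\PA$. So its objects of cardinality at most $\nu$ are
$\nu^+$-presentable, and up to isomorphism they form a set. By Theorem
\ref{retracts}, every object is a $\nu^+$-directed colimit of these, and thus
every $\nu^+$-presentable object is a retract of one of them. This proves the
claims about $\CM(\phi)$. Those about $\CM(\phi)^{\op}$ follow by applying them
to $\phi^{\op}$ and using the last assertion of Theorem \ref{retracts}.
\end{proof}

Example \ref{means}(1) gives the following consequences in ZFC.

\begin{cor}\label{finite}
\begin{itemize}
\item[\rm(1)] If $\phi$ takes finite values, or more generally compact Hausdorff
values with continuous actions, then $\CM(\phi)$ and its opposite are
accessible. This applies to the reflexive completion of every small category
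with finite hom-sets.
\item[\rm(2)] The reflexive completion of a finite category and its opposite are
$\aleph_1$-accessible. A presheaf on a finite category is reflexive if and only
if each of its countable subsets lies in a countable reflexive subpresheaf.
\end{itemize}
\end{cor}

\begin{proof}
For (1), apply Theorem \ref{accessible} with any infinite regular $\ka>|\phi|$.
For (2), take $\ka=\nu=\aleph_0$. The stated condition is necessary by Theorem
\ref{retracts}. It is sufficient because it makes the presheaf an
$\aleph_1$-directed union of reflexive subpresheaves.
\end{proof}

We come to the main result.

\begin{thm}\label{main}
Assume {\rm(SC)}. For a category $\CC$, the following conditions are equivalent:
\begin{itemize}
\item[\rm(1)] $\CC\simeq\CM(\phi)$ for a distributor $\phi$ between small
categories.
\item[\rm(2)] $\CC$ is equivalent to the fixed category of a dual adjunction
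between accessible categories.
\item[\rm(3)] $\CC$ and $\CC^{\op}$ are accessible.
\item[\rm(4)] $\CC$ is accessible and has a small codense subcategory.
\end{itemize}
If $\ka>|\phi|$ is strongly compact, then $\CM(\phi)$ and its opposite are
$\ka^+$-accessible.
\end{thm}

\begin{proof}
The implication $(1)\Rightarrow(3)$ follows from Example \ref{means}(2) and
Theorem \ref{accessible}, and so does the last assertion, with $\nu=\ka$. The
implication $(3)\Rightarrow(4)$ is (A1) for $\CC^{\op}$. Finally,
$(4)\Rightarrow(1)\Leftrightarrow(2)$ is Theorem \ref{representation}.
\end{proof}

\section{Large cardinals}

We first show that under (M) the class of nuclei is entirely different.

\begin{thm}\label{bounded}
The following conditions are equivalent:
\begin{itemize}
\item[\rm(1)] {\rm(M)} holds.
\item[\rm(2)] Every accessible category is a nucleus.
\item[\rm(3)] Some nucleus is complete and is not a preorder.
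\end{itemize}
Consequently, if all nuclei are accessible, then there is a proper class of
measurable cardinals.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$: Let $\mu$ be as in (M). By a theorem of Isbell
(\cite{Isb}; see also \cite{ABCPR}), a skeleton $\mathbb S$ of the sets of
cardinality at most $\mu$ is codense in $\Set$. For a small category $\bbA$,
define $\phi:\bbA\olra\bbA\times\mathbb S$ by $\phi(c,(a,S))=S^{\bbA(a,c)}$. For
$X\in\PA$ we have $X^\vee(a,S)\cong S^{X(a)}$. Codensity and the Yoneda lemma
give
$$X^{\vee\vee}(c)\cong
\int_{a}\int_{S}\Set\bigl(S^{X(a)},S^{\bbA(a,c)}\bigr)
\cong\int_a\Set(\bbA(a,c),X(a))\cong X(c),$$
and this isomorphism is inverse to the unit. So $\CM(\phi)=\PA$. Now apply
Proposition \ref{cut} and (A1).

$(2)\Rightarrow(3)$: Take $\Set$.

$(3)\Rightarrow(1)$: Suppose that (M) fails, that $\CM(\phi)$ is complete, and
that $f,g:Z\lra X$ are distinct morphisms in it. Choose a measurable
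$\ka>|\phi|$, and choose $z\in Z$ and $y\in X^\vee$ with
$\pr{fz}{y}\neq\pr{gz}{y}$. Let $W$ be a power of $X$ in $\CM(\phi)$, with
projections $\pi_\al$ for $\al\leq\ka$. For $\be<\ka$ define $u_\be:Z\lra W$ by
$\pi_\al u_\be=f$ if $\al<\be$, and $\pi_\al u_\be=g$ otherwise. The pairing
$(W,W^\vee)$ is stable by Example \ref{means}(3). But $x_\be=u_\be z$,
$y_\al=y\pi_\al$ and $y'_\al=y\pi_\ka$ contradict Lemma \ref{ladder}.

For the last assertion, (M) makes $\Set^{\op}$ a nucleus by (2) and
(\ref{dual}), and $\Set^{\op}$ is not accessible \cite[Theorem 1.64]{AR}.
\end{proof}

Measurable cardinals suffice for Corollary \ref{structure}, but not for Theorem
\ref{main}. To prove this we use the following notion. Let $\theta$ be a regular
uncountable cardinal. A family of functions $g_\al:\al\lra\theta$, for
$\al<\theta$, is \emph{coherent} if $g_\be|_\al$ and $g_\al$ differ at only
finitely many points whenever $\al<\be$. It is \emph{trivial} if there is some
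$g:\theta\lra\theta$ such that each $g|_\al$ differs from $g_\al$ at only
finitely many points. We quote two results on square principles.
\begin{itemize}
\item If $\square(\theta)$ holds, then there is a nontrivial coherent family on
$\theta$ (K\"onig \cite{Kon}).
\item If $\square_\mu$ fails for some singular strong limit cardinal $\mu$, then
the axiom of determinacy holds in $L(\mathbb R)$ (Steel \cite{Ste}).
\end{itemize}

\begin{thm}\label{square}
There is a small category with the following property. If its reflexive
completion is accessible, then $\square(\theta)$ fails for all sufficiently
large regular $\theta$, and so the axiom of determinacy holds in $L(\mathbb R)$.
\end{thm}

\begin{proof}
For a set $I$, let $V_I$ be the group of finite subsets of $I$ under symmetric
difference, written $+$. Let $\CE$ be the category whose objects are sets, and
whose morphisms $I\lra J$ are the maps
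$$V_I\lra V_J,\qquad z\mapsto u[z]+c,$$
where $u$ is a partial injection from $I$ to $J$ and $c\in V_J$. Both $u$ and
$c$ are determined by the map. Note that $\CE(\emptyset,I)=V_I$. Let $\bbA$ be a
skeleton of the full subcategory of countable sets. We prove that $\bbA^{\op}$
has the required property. By (\ref{dual}), its reflexive completion is
equivalent to $\CM(\bbA)^{\op}$.

{\bf Step 1.} $\bbA$ is dense in $\CE$. Let $\tau:\CE(-,I)\lra\CE(-,J)$ be
natural on $\bbA$. Its component at $\emptyset$ is a map $f:V_I\lra V_J$, and
naturality gives $\tau(h)=f\circ h$ for all $h$. So $f$ restricts to a morphism
on $V_F$ for each finite $F\subseteq I$. Hence $f+f(\emptyset)$ is additive and
sends each singleton to a singleton or to $\emptyset$, no two of them to the
same singleton. This says that $f$ is a morphism.

{\bf Step 2.} $\bbA$ is codense in $\CE$. Let $\tau:\CE(J,-)\lra\CE(I,-)$ be
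natural on $\bbA$, or equivalently on all countable sets. For countable
$C\subseteq J$, let $r_C:J\lra C$ be the morphism $z\mapsto z\cap C$, and let
$\tau(r_C)$ be given by $u_C$ and $c_C$. By naturality, these data are
compatible with shrinking $C$. So the $u_C$ unite to a partial injection $u$
from $I$ to $J$, and the $c_C$ unite to a set $c\subseteq J$ with
$c\cap C=c_C$. Every countable subset of $c$ is finite, so $c$ is finite. Thus
$u$ and $c$ give the unique morphism $f$ with $r_C\circ f=\tau(r_C)$ for all
$C$. Every morphism from $J$ to a countable set factors through some $r_C$, so
$\tau=-\circ f$.

By Lemma \ref{nerve}, we may now regard $\CE$ as a full subcategory of
$\CM(\bbA)$.

{\bf Step 3.} Suppose that $\CM(\bbA)^{\op}$ is accessible. By (A2) there is a
regular uncountable $\lam$ such that it has $\lam$-directed colimits and the
one-element set $E$ is $\lam$-presentable in it. Suppose that $(g_\al)$ is a
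nontrivial coherent family on a regular $\theta\geq\lam$. Put
$I_\al=\al\times\theta$, and let $t_\al\subseteq I_\al$ be the graph of $g_\al$.
By coherence, the maps
$$I_\be\lra I_\al,\qquad z\mapsto((z+t_\be)\cap I_\al)+t_\al\qquad(\al\leq\be)$$
are morphisms of $\CE$. They form an inverse system, which has a limit $L$ in
$\CM(\bbA)$.

An element of $L(\emptyset)$ would be a compatible family $z_\al\in V_{I_\al}$.
The sets $z_\al+t_\al$ would then be the restrictions of a single set
$t\subseteq\theta\times\theta$. Any function $g$ that agrees with $t$ at every
point where $t$ has exactly one value would trivialize $(g_\al)$. So
$L(\emptyset)$ is empty. Every object of $\bbA$ receives a morphism from
$\emptyset$, so $L$ is the empty presheaf, and there is exactly one morphism
$L\lra E$. On the other hand, the choice of $\lam$ gives
$$\CM(\bbA)(L,E)\cong\operatorname{colim}_{\al<\theta}\CE(I_\al,E),$$
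and the two constant maps into $V_E$ remain distinct in this colimit. This is a
contradiction.

By K\"onig's theorem, $\square(\theta)$ fails for all regular $\theta\geq\lam$.
As $\square_\mu$ implies $\square(\mu^+)$, Steel's theorem completes the proof.
\end{proof}

\begin{rem}
Determinacy in $L(\mathbb R)$ implies the consistency of infinitely many Woodin
cardinals \cite{Kan}, and hence that of a proper class of measurable cardinals.
So if the latter hypothesis is consistent, it does not prove (\ref{slogan}).
\end{rem}

In \cite{SZ}, the nucleus over a quantaloid is characterized among complete
categories by a pair of dense functors. For ordinary categories, passing from
density to accessibility takes exactly \emph{Vop\v{e}nka's principle}. This
states that in any proper class of structures of one signature, there is a
homomorphism between two distinct members. It is equivalent to its special case
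for graphs \cite{AR}, and it implies that there is a proper class of strongly
compact cardinals \cite{Kan}.

\begin{thm}\label{vopenka}
Vop\v{e}nka's principle holds if and only if every category with split
idempotents, a small dense subcategory and a small codense subcategory is
accessible. In that case, these categories are exactly the nuclei.
\end{thm}

\begin{proof}
{\bf Necessity.} Let $\CC$ be such a category. By Lemma \ref{nerve}, we may
regard it as a full subcategory of some $\CM(\phi)$, closed under retracts. We
claim that for some cardinal $\mu$, an object of $\CM(\phi)$ lies in $\CC$
whenever all its retracts of cardinality at most $\mu$ do.

If not, choose for each ordinal $i$ an object $X_i\notin\CC$ all of whose
retracts of cardinality at most $\sup_{j<i}|X_j|$ lie in $\CC$. If $j<i$, then
$X_j$ is not a retract of $X_i$, and $|X_j|<|X_i|$. So no $X_j$ is a retract of
a different $X_i$. View each pairing $(X_i,X_i^\vee)$ as a structure, with the
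actions of $\bbA$ and $\bbB$ and a relation $\pr{x}{y}=p$ for each element $p$
of $\phi$. For some $j\neq i$ there is a homomorphism, that is, a pair
$e:X_j\lra X_i$ and $s:X_j^\vee\lra X_i^\vee$ with $e^\vee s=1$. Then
$s^\vee e^{\vee\vee}=1$, so $X_j$ is a retract of $X_i$. This contradiction
proves the claim.

Since (SC) holds, we can choose $\ka$ and $\nu\geq\mu$ as in Theorem
\ref{accessible}. Consider a $\nu^+$-directed colimit in $\CM(\phi)$ of objects
of $\CC$. Each of its retracts of cardinality at most $\nu$ is
$\nu^+$-presentable, and hence is a retract of an object of the diagram. By the
claim, the colimit lies in $\CC$. Together with Theorem \ref{retracts}, this
shows that $\CC$ is $\nu^+$-accessible. The last assertion follows from Theorem
\ref{main}.

{\bf Sufficiency.} Let $\CG$ be the category whose objects are graphs and whose
morphisms are the isomorphisms between induced subgraphs, composed as partial
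maps. It is self-dual. The finite graphs are dense in it. Indeed, every morphism
from a finite graph into $G$ factors through the inclusion of a finite induced
subgraph, and compatible morphisms on the finite induced subgraphs of $G$ unite
to a unique morphism on $G$.

Suppose that Vop\v{e}nka's principle fails. Then there is a proper class
$\mathcal R$ of infinite graphs with no homomorphisms between distinct members.
Let $\CC\subseteq\CG$ consist of the graphs with no induced subgraph isomorphic
to a member of $\mathcal R$. Idempotents split in $\CC$, and the finite graphs
are dense and codense in it.

If $\CC$ were accessible, then for some $\lam$ it would have $\lam$-directed
colimits, and all finite graphs would be $\lam$-presentable in it. Take
$G\in\mathcal R$ with at least $\lam$ vertices. Its induced subgraphs with fewer
than $\lam$ vertices lie in $\CC$ and form a $\lam$-directed diagram. The
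colimit in $\CC$ has the same nerve on finite graphs as $G$, so it is isomorphic
to $G$. But $G\notin\CC$.
\end{proof}

\section{Concluding remarks and questions}

Over a quantaloid, the nuclei are the complete categories. Over sets, under
(SC), they are the categories that are accessible on both sides. This settles
the representation part of the first question of Shen and Zhang.

Their functoriality theorem, on the other hand, does not extend to the fixed
points. Let $\phi$ be the distributor from the empty category to the terminal
category, and let $\psi$ be the distributor on the terminal category whose value
has two elements. There is an infomorphism $\phi\lra\psi$ in the sense of
\cite{SZ}. But $\CM(\phi)$ is the terminal category, while $\CM(\psi)$ is empty
by Cantor's theorem, so there is no functor $\CM(\phi)\lra\CM(\psi)$. Their
second question, on horizontal composition, is not treated here.

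Two problems remain. The first concerns the exact strength of (\ref{slogan}). It
follows from (SC), and it implies a proper class of measurable cardinals
together with the eventual failure of $\square(\theta)$. Is it consistent with
the failure of (SC)?

The second concerns Corollary \ref{structure}. For arbitrary nuclei it needs
measurable cardinals, since under (M) the category of graphs is a nucleus and
has arbitrarily large rigid objects \cite{AR}. Does it hold in ZFC for
accessible categories whose opposites are accessible?

\end{document}
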